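\documentclass[11pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\DeclarePairedDelimiter{\bra}{\langle}{\rvert}
\DeclarePairedDelimiter{\ket}{\lvert}{\rangle}
\DeclareMathOperator*{\Res}{Res}

\title{\textbf{A short proof of the integral formula for elliptic SOS models with domain walls and a reflecting end}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Lamers's multiple-integral formula for the partition function of the elliptic \textsc{sos} model with domain walls and one reflecting end. The formula is obtained by iterating Lagrange interpolation in the inhomogeneity of the outermost column. The argument starts from the Yang-Baxter and reflection equations, holds for every system size, and confirms the conjectured normalization. The functional equation for the partition function follows from one more application of the residue theorem. A triangular specialization of its coefficients shows that its meromorphic solution is unique up to a constant.
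\end{abstract}

\begin{center}
\small Keywords: elliptic \textsc{sos} models, reflecting end, Lagrange interpolation, functional equations
\end{center}

\tableofcontents

\section{Introduction}

A configuration of a \emph{solid-on-solid} (\textsc{sos}) model assigns heights to the sites of a square lattice, with neighbouring heights one step apart. Baxter~\cite{Bax} found integrable elliptic weights for such configurations in his work on the eight-vertex model. These weights form a dynamical $R$-matrix~\cite{Fel}, which has the same shape as that of the six-vertex model but also depends on a local height.

For suitable fixed boundary conditions the partition function can be found at finite size. The prototype is the six-vertex model with \emph{domain walls}, for which Korepin~\cite{Kor} obtained a recursion and Izergin~\cite{Ize} solved it by a determinant. Symmetrized sums for the elliptic analogue were given in \cite{PRS,Ros}. When one side of the lattice is \emph{reflecting} there are determinant formulas due to Tsuchiya~\cite{Tsu} for the six-vertex model, Filali and Kitanine~\cite{FK} for the trigonometric \textsc{sos} model, and Filali~\cite{Fil} in the elliptic case.

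Lamers~\cite{Lam15}, extending joint work with Galleas~\cite{GL}, expressed the elliptic reflecting-end partition function on a $2L\times L$ lattice as an $L$-fold contour integral. He derives a functional equation from the exchange relations of the reflection algebra, determines the analytic structure and certain zeroes of its solutions, and then reduces $L$ to $L-1$. In \cite{Lam15} the last two steps rest on statements about determinants that are checked for $L\leq 9$ and $L\leq 7$ respectively, and the normalization is found by inspection. The later review~\cite{Lam18} rewrites the result as a sum of $2^L$ elliptic domain-wall partition functions. For the six-vertex model with four domain walls it also reports a rigorous version of the method, and compares it with solving Korepin's recursion by Lagrange interpolation.

One could instead verify the formula by the Korepin-Izergin method. Filali's characterization~\cite{Fil} of the partition function relies on a Drinfel'd twist, and one would still have to show that the proposed formula has all the characterizing properties. The argument closest to ours that we know is Motegi's~\cite{Mot}, for the six-vertex model with a reflecting end. He also treats the outermost inhomogeneity as the variable. He computes the one-particle wavefunctions, uses crossing symmetry to obtain enough recursion relations, and checks that a proposed sum satisfies them.

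Our proof rests on two observations. First, the creation operator is a triangular $2\times2$ matrix in the space of the outermost column, and \emph{both} zeroes of its upper-left entry freeze that column. This one matrix gives the order of the partition function in the outermost inhomogeneity, together with exactly as many values as are needed to interpolate. Second, once the inhomogeneities are reversed in order and sign, the interpolation formula produces the factors of Lamers's integrand one at a time. The sign change accounts for the boundary factors in his normalization. We therefore need no functional equation, Drinfel'd twist, crossing symmetry or wavefunction, and no candidate formula has to be tested against a list of properties. The only inputs are the Yang-Baxter and reflection equations and elementary facts about theta functions.

\paragraph{Outline.} Section~\ref{sec:setup} defines the model and proves three elementary lemmas. The three theorems of \cite{Lam15} are stated at the beginning of Section~\ref{sec:results}. The main one, the integral formula, is proved in Section~\ref{sec:integral}. Although it does not depend on the other two, we also give short proofs of the functional equation in Section~\ref{sec:FE} and of uniqueness in Section~\ref{sec:unique}. Section~\ref{sec:conclusion} concludes. Appendix~\ref{sec:theta} lists the facts about theta functions that we use, and Appendix~\ref{sec:vacuum} computes two vacuum eigenvalues.

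\section{Set-up}
\label{sec:setup}

We use the conventions of \cite{Lam15}. Let $f$ be the odd theta function of Appendix~\ref{sec:theta}, and write $[x]=f(x)$, $[x,y,\dots]=[x][y]\cdots$ and $[x\pm y]=[x+y][x-y]$. The parameters are the step size $\gamma$, the reference height $\theta$, the boundary parameter $\zeta$ and the inhomogeneities $\mu_1,\dots,\mu_L$. Identities are between meromorphic functions of all variables, so in proving them we may take the variables to be generic.

\subsection{Bulk}

Let $V=\mathbb{C}e_+\oplus\mathbb{C}e_-$ and $h=\operatorname{diag}(1,-1)$. The dynamical $R$-matrix on $V\otimes V$ is
\begin{equation}
R(\lambda,\theta)=\begin{pmatrix} a&0&0&0\\ 0&b_+&c_+&0\\ 0&c_-&b_-&0\\ 0&0&0&a\end{pmatrix},
\qquad
\begin{aligned}
b_+&=\frac{[\lambda,\theta-\gamma]}{[\theta]}, & c_+&=\frac{[\gamma,\theta-\lambda]}{[\theta]},\\
b_-&=\frac{[\lambda,\theta+\gamma]}{[\theta]}, & c_-&=\frac{[\gamma,\theta+\lambda]}{[\theta]},
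\end{aligned}
\end{equation}
with $a=[\lambda+\gamma]$. Subscripts on operators label tensor factors. The matrix $R_{12}$ commutes with $h_1+h_2$ (the ice rule) and obeys the dynamical Yang-Baxter equation \cite{Bax,Fel}
\begin{equation}\label{YBE}
\begin{aligned}
&R_{12}(u,\theta-\gamma h_3)\,R_{13}(u+v,\theta)\,R_{23}(v,\theta-\gamma h_1)\\
&\qquad=R_{23}(v,\theta)\,R_{13}(u+v,\theta-\gamma h_2)\,R_{12}(u,\theta).
\end{aligned}
\end{equation}

\subsection{Reflecting end}

The boundary weights form the matrix $K(\lambda)=\operatorname{diag}(k_+(\lambda),k_-(\lambda))$, where
\begin{equation}
k_+(\lambda)=\frac{[\zeta+\lambda,\theta+\zeta-\lambda]}{[\theta+\zeta+\lambda]},\qquad k_-(\lambda)=[\zeta-\lambda].
\end{equation}
It solves the reflection equation (\cite{BPO}; see \cite{Fil} for this form)
\begin{equation}\label{RE}
R_{12}(\lambda-\mu,\theta)K_1(\lambda)R_{21}(\lambda+\mu,\theta)\,K_2(\mu)
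=K_2(\mu)\,R_{12}(\lambda+\mu,\theta)K_1(\lambda)R_{21}(\lambda-\mu,\theta).
\end{equation}
Put $\theta_j=\theta-\gamma\sum_{i>j}h_i$. The double-row monodromy matrix on $V_0\otimes V_1\otimes\dots\otimes V_L$ is
\begin{equation}\label{T}
\begin{aligned}
\cT_0(\lambda)=\begin{pmatrix}\cA(\lambda)&\cB(\lambda)\\ \cC(\lambda)&\cD(\lambda)\end{pmatrix}_{\!0}
={}&R_{01}(\lambda-\mu_1,\theta_1)\cdots R_{0L}(\lambda-\mu_L,\theta_L)\,K_0(\lambda)\\
&\times R_{L0}(\lambda+\mu_L,\theta_L)\cdots R_{10}(\lambda+\mu_1,\theta_1).
\end{aligned}
\end{equation}
By the ice rule $\cA$ and $\cD$ preserve the weight $h_1+\dots+h_L$, while $\cB$ lowers it by two.

Column $L$ is next to the reflecting end and column $1$ is the outermost one. Except in the derivative $f'(0)$, a prime refers to the lattice with column $1$ removed. Thus
\begin{equation}\label{Trec}
\cT_0(\lambda)=R_{01}(\lambda-\mu_1,\theta_1)\,\cT'_0(\lambda)\,R_{10}(\lambda+\mu_1,\theta_1).
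\end{equation}

\subsection{Domain walls and the partition function}

Let $\ket{0}=e_+^{\otimes L}$ and $\ket{\bar0}=e_-^{\otimes L}$. For $\bl=(\lambda_1,\dots,\lambda_L)$ the partition function is
\begin{equation}\label{PF}
\cZ(\bl)=\bra{\bar0}\,\cB(\lambda_1)\cdots\cB(\lambda_L)\,\ket{0},
\end{equation}
with $\cZ=1$ when $L=0$. We abbreviate
\begin{equation}
\begin{gathered}
\lambda^*=-\lambda-\gamma,\qquad q(\lambda,z)=[\lambda-z,\lambda+z+\gamma],\qquad r(\lambda,z)=\frac{q(\lambda,-z)}{q(\lambda,z)},\\
g(\lambda)=\frac{[2\lambda]}{[\theta+\zeta+\lambda]},\qquad
\alpha_l(z)=[\zeta+z,\theta+\zeta-z]\prod_{j=1}^l[z+\gamma\pm\mu_j],\qquad \alpha=\alpha_L.
\end{gathered}
\end{equation}
The function $q(\lambda,z)=q(\lambda^*,z)$ vanishes at $z=\lambda$ and at $z=\lambda^*$. Since $f$ is odd,
\begin{equation}\label{star}
\alpha_l(\lambda^*)=[\zeta-\lambda-\gamma,\theta+\zeta+\lambda+\gamma]\prod_{j=1}^l[\lambda\pm\mu_j],
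\qquad
r(x,\lambda^*)=\frac{[\lambda-x+\gamma,\lambda+x+2\gamma]}{[\lambda-x,\lambda+x+\gamma]}.
\end{equation}

The next three lemmas are standard in kind, cf.~\cite{Skl,Fil,Lam15}; we prove them to keep the paper self-contained. As $\ket0$ spans its weight space, it is an eigenvector of $\cA(\lambda)$ and $\cD(\lambda)$. Call the eigenvalues $\Lambda_\cA(\lambda)$ and $\Lambda_\cD(\lambda)$.

\begin{lemma}[Vacuum eigenvalues]\label{lem:vac}
We have $\Lambda_\cA(\lambda)=\alpha(\lambda)/[\theta+\zeta+\lambda]$ and, with $t=\theta-L\gamma$,
\begin{equation}\label{vac}
[t+\gamma,2\lambda+\gamma]\,\Lambda_\cD(\lambda)-[\gamma,t+\gamma+2\lambda]\,\Lambda_\cA(\lambda)=[t]\,g(\lambda)\,\alpha(\lambda^*).
\end{equation}
\end{lemma}
\noindent The proof is a short induction, given in Appendix~\ref{sec:vacuum}.

\begin{lemma}[Triangularity]\label{lem:tri}
Write $\mu_1=-w$ and $\phi=[\theta_1-\gamma]/[\theta_1]$. As a matrix on $V_1$,
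\begin{equation}\label{tri}
\cB(\lambda)=\begin{pmatrix} q(\lambda,w)\,\cB'(\lambda)\,\phi & 0\\ X(\lambda) & q(\lambda,-w)\,\phi\,\cB'(\lambda)\end{pmatrix}_{\!1},
\end{equation}
where
\begin{equation}\label{X}
X(\lambda)=\frac{[\gamma]\,\phi}{[\theta_1]}\Big([\lambda+w,\theta_1+\lambda-w]\,\cA'(\lambda)+[\lambda-w,\theta_1-\lambda-w]\,\cD'(\lambda)\Big).
\end{equation}
\end{lemma}
\begin{proof}
Multiply out \eqref{Trec}. The diagonal entries are $a\,\cB'b_+$ and $b_+\cB'a$, the upper-right entry is zero, and the lower-left one is $b_+\cA'c_-+c_+\cD'b_+$. In each product the left weight has arguments $(\lambda+w,\theta_1)$ and the right one $(\lambda-w,\theta_1)$.
\end{proof}

\begin{lemma}[Symmetries]\label{lem:sym}
The function $\cZ$ is symmetric in the $\mu_j$ and in the $\lambda_j$, and
\begin{equation}\label{flip}
k_+(\mu_j)\,\cZ=k_-(\mu_j)\,\cZ|_{\mu_j\mapsto-\mu_j}.
\end{equation}
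\end{lemma}
\begin{proof}
Let $P$ be the flip of two tensor factors and $S_j(t)=R_{j,j+1}(\mu_j-\mu_{j+1},t)P_{j,j+1}$. Then
\begin{equation}\label{inter}
\cT_0\,S_j(\theta_{j+1})=S_j(\theta_{j+1})\,\big(\cT_0|_{\mu_j\leftrightarrow\mu_{j+1}}\big),\qquad
\cT_0\,K_L(\mu_L)=K_L(\mu_L)\,\big(\cT_0|_{\mu_L\mapsto-\mu_L}\big).
\end{equation}
The second relation follows from \eqref{RE}, as $K_L$ is diagonal. For the first, move $S_j$ leftwards through \eqref{T}. By \eqref{YBE} it passes $R_{j+1,0}R_{j0}$, exchanging the two inhomogeneities and acquiring the argument $\theta_{j+1}-\gamma h_0$. It passes $R_{0j}R_{0,j+1}$ in the same way and regains the argument $\theta_{j+1}$. By the ice rule it commutes with the other factors it meets. Now $S_j$ multiplies $\ket0$ and $\bra{\bar0}$ by the same nonzero number, while $K_L$ multiplies them by $k_+$ and $k_-$. This gives the symmetry in the $\mu_j$ and \eqref{flip}.

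Next use \eqref{inter} to carry $\mu_1$ to position $L$, change its sign, and carry it back. After the flips are cancelled, the product of the intertwiners is $\cT'_1(\mu_1)$, the monodromy matrix of columns $2,\dots,L$ with auxiliary space $V_1$. We obtain Sklyanin's relation~\cite{Skl}
\[
\cT_0(\lambda)\,\cT'_1(\mu_1)=\cT'_1(\mu_1)\,\big(\cT_0(\lambda)|_{\mu_1\mapsto-\mu_1}\big).
\]
By \eqref{tri}, its upper-right entry in both $V_0$ and $V_1$ gives $\cB'(\lambda)\,\phi\,\cB'(\mu_1)=\cB'(\mu_1)\,\phi\,\cB'(\lambda)$. On a vector of given weight $\phi$ contributes the same nonzero scalar to both sides. Since $L$ is arbitrary, the operators $\cB$ commute, and $\cZ$ is symmetric in the $\lambda_j$.
\end{proof}

\section{Integral formula and functional equation}
\label{sec:results}

We state the results of \cite{Lam15} with their original numbering. The main one is Theorem~\ref{thm:int}. Put $\eta=\theta+(L-1)\gamma$, and for a function $Z$ of $L$ variables write $Z^{(\nu)}=Z(\lambda_0,\dots,\widehat{\lambda_\nu},\dots,\lambda_L)$, with $\lambda_\nu$ left out.

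\begin{theorem}[Functional equation]\label{thm:FE}
The function $Z=\cZ$ solves
\begin{equation}\label{FE}
\sum_{\nu=0}^L M_\nu\,Z^{(\nu)}=0,
\end{equation}
where, for $1\leq i\leq L$,
\begin{align}
M_0&=\bar\Lambda_\cA(\lambda_0)-\Lambda_\cA(\lambda_0)\prod_{j=1}^L r(\lambda_j,\lambda_0),\\
M_i&=\frac{[\gamma]\,g(\lambda_i)}{[\eta]}\sum_{z=\lambda_i,\lambda_i^*}\frac{[\eta+z-\lambda_0]}{[z-\lambda_0,2z+\gamma]}\,\alpha(z)\prod_{\substack{j=1\\ j\neq i}}^L r(\lambda_j,z),\label{Mi}\\
\bar\Lambda_\cA(\lambda)&=\frac{[\zeta-\lambda,\gamma,\eta-2\lambda]}{[2\lambda+\gamma,\eta]}\prod_{j=1}^L[\lambda+\gamma\pm\mu_j]\notag\\
&\quad+\frac{[\zeta+\lambda+\gamma,2\lambda,\theta+\zeta-\lambda-\gamma,\eta+\gamma]}{[2\lambda+\gamma,\theta+\zeta+\lambda,\eta]}\prod_{j=1}^L[\lambda\pm\mu_j].\label{Lbar}
\end{align}
\end{theorem}
\noindent By \eqref{star} these are the coefficients of \cite{Lam15}, where the second term of $M_i$ is written using $\Lambda_{\tilde\cD}(\lambda)=[\theta-L\gamma]\,g(\lambda)\,\alpha(\lambda^*)/[2\lambda+\gamma,\theta-(L-1)\gamma]$.

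\begin{theorem}[Uniqueness]\label{thm:unique}
For arbitrary $\mu_1,\dots,\mu_L$ and generic $\gamma,\zeta,\theta$, the meromorphic solutions of \eqref{FE} on $\mathbb{C}^L$ form a one-dimensional space, spanned by $\cZ$.
\end{theorem}
\noindent The meaning of `generic' is specified in Section~\ref{sec:unique}.

\begin{theorem}[Multiple-integral formula]\label{thm:int}
Let $\Gamma$ consist of small positively oriented circles around $\lambda_1,\dots,\lambda_L$. Then
\begin{equation}\label{int}
\begin{aligned}
\cZ(\bl)=\Omega_L\,[\gamma]^Lf'(0)^L\oint_{\Gamma^L}\frac{\mathrm{d}^L\boldsymbol{z}}{(2\pi\I)^L}\,
&\frac{\prod_{i\neq j}[z_i-z_j]}{\prod_{i,j}[z_i-\lambda_j]}\prod_{i<j}[z_i-\mu_j,z_i+\mu_j+\gamma]\\
&\times\prod_{l=1}^L\frac{[2z_l]}{[2z_l+\gamma]}\,m_l(z_1,\dots,z_l),
\end{aligned}
\end{equation}
where $i$ and $j$ range over $1,\dots,L$,
\begin{equation}\label{ml}
\begin{aligned}
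m_l={}&\frac{[z_l+\zeta,\ \theta+\zeta-z_l,\ \theta+l\gamma+z_l-\mu_l,\ z_l+\mu_l+\gamma]}{[\theta+\zeta+z_l,\ \theta+(l-1)\gamma]}\\
&\qquad\times\prod_{j<l}[z_l+\gamma\pm\mu_j]\frac{[z_j-z_l+\gamma,z_j+z_l]}{[z_j-z_l,z_j+z_l+\gamma]}\\
&-\frac{[z_l-\zeta+\gamma,\ \theta+\zeta+z_l+\gamma,\ \theta+(l-1)\gamma-z_l-\mu_l,\ z_l-\mu_l]}{[\theta+\zeta+z_l,\ \theta+(l-1)\gamma]}\\
&\qquad\times\prod_{j<l}[z_l\pm\mu_j]\frac{[z_l-z_j+\gamma,z_l+z_j+2\gamma]}{[z_l-z_j,z_l+z_j+\gamma]},
\end{aligned}
\end{equation}
and the normalization is the one conjectured in \cite{Lam15}:
\begin{equation}\label{Omega}
\Omega_L=\omega_L\prod_{j=1}^L\frac{[\zeta-\mu_j,\theta+\zeta+\mu_j]}{[\zeta+\mu_j,\theta+\zeta-\mu_j]},\qquad
\omega_L=\frac{[\theta+(L+1)\gamma]}{[\theta+L\gamma]}\prod_{k=0}^{\lfloor L/2\rfloor}\frac{[\theta-(L-2k)\gamma]}{[\theta+(L-2k+1)\gamma]}.
\end{equation}
\end{theorem}

\subsection{Multiple-integral formula}
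\label{sec:integral}

We first read off from \eqref{tri} how $\cZ$ depends on $\mu_1$. Let $\bl_{\hat\imath}$ be $\bl$ with $\lambda_i$ left out, and set
\begin{equation}
\kappa_L=\prod_{k=0}^{L-1}\frac{[\theta-(L-2k)\gamma]}{[\theta-(L-1-2k)\gamma]}.
\end{equation}

\begin{proposition}[Outermost column]\label{prop:col}
The function $F(w)=\cZ(\bl)|_{\mu_1=-w}$ is a theta function of order $2L$ and norm $-\theta$. For $z\in\{\lambda_i,\lambda_i^*\}$,
\begin{equation}\label{nodes}
F(z)=\kappa_L\,[\gamma]\,g(\lambda_i)\,\alpha'(z)\,\cZ'(\bl_{\hat\imath})\prod_{j\neq i}q(\lambda_j,-z).
\end{equation}
\end{proposition}
\noindent The case $z=\lambda_i$ of \eqref{nodes} is one of the recursions in \cite{Fil}.

\begin{proof}
By \eqref{PF} we need the lower-left entry of a product of $L$ matrices \eqref{tri}. It is a sum of $L$ terms, indexed by $0\leq k\leq L-1$. Read from the right, a term has $k$ upper-left entries, one $X$, and $L-1-k$ lower-right entries. Each factor has order two in $w$, and the three types have norms $\gamma$, $-\theta_1$ and $-\gamma$. Since $X$ acts after $k$ operators $\cB'$, it has $\theta_1=\theta-(L-1-2k)\gamma$. The total norm is therefore $-\theta$ for every $k$.

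Now let $w=z\in\{\lambda_i,\lambda_i^*\}$, so that the upper-left entry of $\cB(\lambda_i)$ vanishes. By Lemma~\ref{lem:sym} we may let this operator act first. On $\ket{0'}$ we have $\theta_1=t\coloneqq\theta-(L-1)\gamma$, and the expression in parentheses in \eqref{X} acts as
\[
\begin{cases}
[2\lambda_i,t]\,\Lambda'_\cA(\lambda_i) & \text{if } z=\lambda_i,\\
[2\lambda_i+\gamma,t+\gamma]\,\Lambda'_\cD(\lambda_i)-[\gamma,t+\gamma+2\lambda_i]\,\Lambda'_\cA(\lambda_i) & \text{if } z=\lambda_i^*.
\end{cases}
\]
By Lemma~\ref{lem:vac} this equals $[t]\,g(\lambda_i)\,\alpha'(z)$ in both cases. Hence
\[
\cB(\lambda_i)\ket0=[\gamma]\,g(\lambda_i)\,\alpha'(z)\;e_-\otimes\phi\ket{0'}.
\]
Each remaining $\cB(\lambda_j)$ acts through its lower-right entry $q(\lambda_j,-z)\,\phi\,\cB'(\lambda_j)$. The $L$ factors $\phi$ are evaluated at $\theta_1=t+2k\gamma$ for $0\leq k\leq L-1$, and their product is $\kappa_L$.
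\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
\emph{Interpolation.} The product $\prod_jq(\lambda_j,z)$ has order $2L$ and norm $L\gamma$ in $z$. By Proposition~\ref{prop:col} the function
\[
z\longmapsto\frac{[\theta+L\gamma+z-w]}{[z-w]}\,\frac{F(z)}{\prod_jq(\lambda_j,z)}
\]
is thus elliptic, and its residues at $w$, $\lambda_i$ and $\lambda_i^*$ sum to zero. Note that
\begin{equation}\label{res}
\Res_{u=z}\frac1{q(\lambda,u)}=-\frac{1}{f'(0)\,[2z+\gamma]}\qquad\text{for } z\in\{\lambda,\lambda^*\}.
\end{equation}
Inserting \eqref{nodes}, and using $q(\lambda_i,w)=[z-w,z+w+\gamma]$ for $z\in\{\lambda_i,\lambda_i^*\}$, we get
\begin{equation}\label{lagrange}
\begin{aligned}
F(w)=\frac{\kappa_L\,[\gamma]}{[\theta+L\gamma]}&\sum_{i=1}^Lg(\lambda_i)\,\cZ'(\bl_{\hat\imath})\prod_{j\neq i}q(\lambda_j,w)\\
&\times\sum_{z=\lambda_i,\lambda_i^*}\frac{[\theta+L\gamma+z-w,z+w+\gamma]}{[2z+\gamma]}\,\alpha'(z)\prod_{j\neq i}r(\lambda_j,z).
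\end{aligned}
\end{equation}

\emph{Iteration.} The inner sum is the one that defines $m_l$. Indeed, by \eqref{star} the function $n_l\coloneqq[\gamma,2z_l]\,m_l/[2z_l+\gamma]$ is, term by term,
\[
n_l(z_1,\dots,z_l)=\frac{[\gamma]\,g(z_l)}{[\theta+(l-1)\gamma]}\sum_{z=z_l,z_l^*}\frac{[\theta+l\gamma+z-\mu_l,z+\mu_l+\gamma]}{[2z+\gamma]}\,\alpha_{l-1}(z)\prod_{j<l}r(z_j,z).
\]
Let $Y_L$ be the partition function with inhomogeneities $(-\mu_L,\dots,-\mu_1)$. Since $\alpha_{L-1}$ is even and symmetric in the $\mu_j$, formula \eqref{lagrange} for this lattice, with $w=\mu_L$, reads
\begin{equation}\label{rec}
Y_L(\bl)=\kappa_L\frac{[\theta+(L-1)\gamma]}{[\theta+L\gamma]}\sum_{i=1}^Ln_L(\bl_{\hat\imath},\lambda_i)\,Y_{L-1}(\bl_{\hat\imath})\prod_{j\neq i}q(\lambda_j,\mu_L).
\end{equation}
Iterate down to $Y_0=1$. The prefactors multiply to $\kappa_1\cdots\kappa_L\,[\theta]/[\theta+L\gamma]$, which is $\omega_L$. To see this, note that the two agree for $L=0,1$. Moreover $\kappa_L\kappa_{L-1}=[\theta-L\gamma]/[\theta+(L-1)\gamma]$, so in passing from $L-2$ to $L$ both are multiplied by
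\[
\frac{[\theta+(L-2)\gamma,\theta-L\gamma]}{[\theta+L\gamma,\theta+(L-1)\gamma]}.
\]
By Lemma~\ref{lem:sym} we have $\cZ=Y_L\prod_jk_-(\mu_j)/k_+(\mu_j)$, which supplies the other factor of $\Omega_L$. As $n_l$ is symmetric in its first $l-1$ arguments, the result is
\begin{equation}\label{sum}
\cZ(\bl)=\Omega_L\sum_{\sigma\in S_L}\Phi(\lambda_{\sigma(1)},\dots,\lambda_{\sigma(L)}),\qquad
\Phi(\boldsymbol z)=\prod_{l=1}^Ln_l(z_1,\dots,z_l)\prod_{i<j}q(z_i,\mu_j).
\end{equation}

\emph{Residues.} The right-hand side of \eqref{int} is $\Omega_Lf'(0)^L$ times the integral of $N(\boldsymbol z)/\prod_{i,j}[z_i-\lambda_j]$, where $N=\Phi\prod_{i\neq j}[z_i-z_j]$. Inside the contours $\Phi$ has at most simple poles along $z_i=z_j$, where the second factor has double zeroes. So $N$ is holomorphic there and vanishes when two arguments coincide. Only the points $z_i=\lambda_{\sigma(i)}$ with $\sigma\in S_L$ contribute, each with residue $f'(0)^{-L}\Phi(\lambda_{\sigma(1)},\dots,\lambda_{\sigma(L)})$. Thus \eqref{int} is the same as \eqref{sum}.
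\end{proof}

\subsection{Functional equation}
\label{sec:FE}

Written out, \eqref{FE} has $2L+3$ terms. They are the residues of a single elliptic function built from a lattice with one extra column.

\begin{proof}[Proof of Theorem~\ref{thm:FE}]
Let $F(w)$ now be the partition function of size $L+1$ with spectral parameters $\lambda_0,\dots,\lambda_L$ and inhomogeneities $(-w,\mu_1,\dots,\mu_L)$. By Proposition~\ref{prop:col} it has order $2L+2$ and norm $-\theta$, and
\[
F(z)=\kappa_{L+1}\,[\gamma]\,g(\lambda_\nu)\,\alpha(z)\,\cZ^{(\nu)}\prod_{\rho\neq\nu}q(\lambda_\rho,-z)\qquad\text{for } z\in\{\lambda_\nu,\lambda_\nu^*\}.
\]
Consider
\[
G(z)=-\frac{f'(0)}{\kappa_{L+1}}\,\frac{[\eta+z-\lambda_0]}{[\eta,z-\lambda_0]}\,\frac{F(z)}{q(\lambda_0,-z)\prod_{j=1}^Lq(\lambda_j,z)}.
\]
Numerator and denominator both have order $2L+3$ and norm $(L-1)\gamma-\lambda_0$, so $G$ is elliptic. We compute its residues using \eqref{res}.
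\begin{itemize}
\item For $i\geq1$ the residues at $\lambda_i$ and $\lambda_i^*$ are the two terms of $M_i\,\cZ^{(i)}$ in \eqref{Mi}.
\item Since $q(\lambda_0,-\lambda_0)=[2\lambda_0,\gamma]$, the residue at $\lambda_0$ is $-\cZ^{(0)}\Lambda_\cA(\lambda_0)\prod_jr(\lambda_j,\lambda_0)$.
\item The last two poles are at $z=-y$ with $y\in\{\lambda_0,\lambda_0^*\}$. By \eqref{flip} we have $F(-y)=F(y)\,k_-(y)/k_+(y)$, so the residue there is
\[
\cZ^{(0)}\,g(\lambda_0)\,\frac{[\gamma,\eta-y-\lambda_0,\zeta-y,\theta+\zeta+y]}{[\eta,y+\lambda_0,2y+\gamma]}\prod_{j=1}^L[y+\gamma\pm\mu_j].
\]
For $y=\lambda_0$ and $y=\lambda_0^*$ these are the two terms of $\bar\Lambda_\cA(\lambda_0)\,\cZ^{(0)}$ in \eqref{Lbar}.
\end{itemize}
The residues sum to zero, which is \eqref{FE}.
\end{proof}

\subsection{Uniqueness}
\label{sec:unique}

Fix $L\geq1$ and any $\mu_1,\dots,\mu_L$. We assume that
\begin{equation}\label{generic}
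[k\gamma]\neq0\quad(1\leq k\leq L),\qquad
[2\zeta-k\gamma]\prod_{j=1}^L[\zeta-k\gamma\pm\mu_j]\neq0\quad(0\leq k\leq2L),
\end{equation}
and prove Theorem~\ref{thm:unique} for all $\theta$ outside a discrete set.

Exchanging $\lambda_0\leftrightarrow\lambda_\rho$ turns \eqref{FE}, for symmetric $Z$, into the system $\sum_\nu M_{\rho\nu}Z^{(\nu)}=0$ with
\begin{equation}
\begin{aligned}
M_{\nu\nu}&=\bar\Lambda_\cA(\lambda_\nu)-\Lambda_\cA(\lambda_\nu)\prod_{\xi\neq\nu}r(\lambda_\xi,\lambda_\nu),\\
M_{\rho\nu}&=\frac{[\gamma]\,g(\lambda_\nu)}{[\eta]}\sum_{z=\lambda_\nu,\lambda_\nu^*}\frac{[\eta+z-\lambda_\rho]}{[z-\lambda_\rho,2z+\gamma]}\,\alpha(z)\prod_{\xi\neq\rho,\nu}r(\lambda_\xi,z)\qquad(\rho\neq\nu),
\end{aligned}
\end{equation}
where the indices run over $0,\dots,L$. This system already appears in \cite{Lam15}. Galleas~\cite{Gal} and Belliard and Slavnov~\cite{BS} solved systems of this kind by linear algebra, and our final step below is as in \cite{BS}. What is needed here is the following fact about the minors.

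\begin{lemma}[Principal minors]\label{lem:minors}
For $\theta$ outside a discrete set, none of the minors $\Delta_n=\det(M_{\rho\nu})_{0\leq\rho,\nu\leq n}$ with $n<L$ vanishes identically in $\lambda_0,\dots,\lambda_L$.
\end{lemma}
\begin{proof}
We use the evident zeroes
\begin{equation}\label{zeros}
\alpha_l(-\zeta)=0,\qquad r(x-\gamma,x)=0,\qquad r(x+\gamma,x^*)=0.
\end{equation}
Put $\lambda_\nu=\nu\gamma-\zeta$ for all $\nu$, and $\theta=-L\gamma$, so that $\eta=-\gamma$. By \eqref{generic} no denominator of $M_{\rho\nu}$ vanishes for $\rho,\nu<L$.

Let $\rho<\nu<L$. The term $z=\lambda_\nu^*$ of $M_{\rho\nu}$ contains $r(\lambda_{\nu+1},\lambda_\nu^*)=0$. The term $z=\lambda_\nu$ contains $r(\lambda_{\nu-1},\lambda_\nu)=0$ if $\rho<\nu-1$, and $[\eta+\gamma]=0$ if $\rho=\nu-1$. So the matrix is lower triangular. On the diagonal the term with $\Lambda_\cA$ vanishes by \eqref{zeros}, and \eqref{Lbar} gives
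\[
M_{\nu\nu}=[\zeta-\lambda_\nu]\prod_{j=1}^L[\lambda_\nu+\gamma\pm\mu_j]\neq0.
\]
At these $\lambda_\nu$, each $\Delta_n$ is therefore a meromorphic function of $\theta$ that is not identically zero.
\end{proof}

The smaller minors let us prove that solutions are symmetric without any assumption on their poles. This step is suggested by the move-to-front chain of \cite{DF}, whose spectrum is governed by principal submatrices.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
For $0\leq n\leq L$ let $(E_n)$ be the truncated equation $\sum_{\nu=0}^nM_\nu Z^{(\nu)}=0$. We show by induction on $n$ that \emph{a meromorphic solution of $(E_n)$ is symmetric in its first $n$ arguments, and is zero if $n<L$.}

For $1\leq a<n$ let $D_a$ be the difference between $Z$ and $Z$ with its arguments $a$ and $a+1$ exchanged. Subtract from $(E_n)$ its image under $\lambda_a\leftrightarrow\lambda_{a+1}$. This exchange swaps the terms $\nu=a$ and $\nu=a+1$ and fixes the other coefficients, so
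\[
\sum_{\nu=0}^{a-1}M_\nu\,D_a^{(\nu)}+\sum_{\nu=a+2}^{n}M_\nu\,D_{a+1}^{(\nu)}=0.
\]
Take $a=n-1,\dots,1$ in turn. Each time the second sum is empty or already known to vanish. Hence $D_a$ solves $(E_{a-1})$ and is zero by induction. This proves the symmetry, which is vacuous for $n\leq1$. Exchanging $\lambda_0\leftrightarrow\lambda_\rho$ in $(E_n)$ now gives $\sum_{\nu=0}^nM_{\rho\nu}Z^{(\nu)}=0$ for $0\leq\rho\leq n$. If $n<L$ then $Z=0$ by Lemma~\ref{lem:minors}, completing the induction.

Next, $\cZ$ is not identically zero. Indeed, put $\lambda_j=(j-1)\gamma-\zeta$ in \eqref{rec}. By \eqref{zeros} only the term with $i=L$ and $z=\lambda_L^*$ survives. Its coefficient is a product of factors that are nonzero by \eqref{generic}, for $\theta$ outside a discrete set. By induction $Y_L$ is nonzero at this point, and hence so is $\cZ$.

Finally let $Z$ solve \eqref{FE}, which is $(E_L)$. The vectors $(Z^{(\nu)})_\nu$ and $(\cZ^{(\nu)})_\nu$ both lie in the kernel of $(M_{\rho\nu})$. As $\Delta_{L-1}\neq0$, this kernel has dimension at most one over the field of meromorphic functions. Thus $Z^{(\nu)}/\cZ^{(\nu)}$ is the same function for every $\nu$. Its $\nu$th expression does not involve $\lambda_\nu$, so it is constant.
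\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The integral formula and the functional equation both come from Proposition~\ref{prop:col} and the residue theorem, applied at sizes $L$ and $L+1$ respectively. The proof also explains the shape of the formula. The two terms of $m_l$ belong to the two interpolation nodes $z_l$ and $z_l^*$, and the boundary factors of $\Omega_L$ are the ratios $k_-/k_+$ produced by reflecting each column. The finite-size checks in \cite{Lam15} are no longer needed, and uniqueness holds for all inhomogeneities, including equal ones. The trigonometric versions of Theorems~\ref{thm:FE} and~\ref{thm:int} follow by letting $\tau\to\I\infty$, and Section~\ref{sec:unique} applies unchanged to $f=\sinh$.

\appendix

\section{Theta functions}
\label{sec:theta}

The following facts are classical~\cite{WW}. For $\operatorname{Im}\tau>0$ the function
\[
f(x)=\sum_{n\geq0}(-1)^n\,\E^{\I\pi\tau n(n+1)}\sinh\big((2n+1)x\big)
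\]
is entire and odd. Its zeroes are simple and form the lattice $\I\pi\mathbb{Z}+\I\pi\tau\mathbb{Z}$. It obeys the addition rule
\begin{equation}\label{add}
[x\pm u,y\pm v]-[x\pm v,y\pm u]=[x\pm y,u\pm v].
\end{equation}
A \emph{theta function of order $N$ and norm $s$} is an entire function $F$ with
\[
F(w+\I\pi)=(-1)^NF(w),\qquad F(w+\I\pi\tau)=\E^{-2s}\big({-\E^{-2w-\I\pi\tau}}\big)^NF(w).
\]
These functions form a vector space. The function $[w+s]$ has order one and norm $s$, and orders and norms add under multiplication. A ratio of two theta functions with the same order and norm is elliptic, so its residues at a full set of poles modulo the lattice sum to zero.

\section{Vacuum eigenvalues}
\label{sec:vacuum}

\begin{proof}[Proof of Lemma~\ref{lem:vac}]
Let $U$ be the left-hand side of \eqref{vac}. For $L=0$ we have $\Lambda_\cA=k_+$ and $\Lambda_\cD=k_-$. After multiplication by $[\theta+\zeta+\lambda]$, equation \eqref{vac} is then \eqref{add} at
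\[
(x,y,u,v)=\big(\tfrac\theta2+\zeta,\ \tfrac\theta2+\lambda+\gamma,\ \tfrac\theta2+\lambda,\ \tfrac\theta2-\lambda\big).
\]

For $L\geq1$ put $\mu=\mu_1$ and $s=\theta-(L-1)\gamma=t+\gamma$. By \eqref{Trec}, the upper-left entries of $\cA$ and $\cD$ on $V_1$ are $a\,\cA'a$ and $b_-\cD'b_++c_-\cA'c_-$. Therefore
\[
\Lambda_\cA=[\lambda+\gamma\pm\mu]\,\Lambda'_\cA,\qquad
[s]^2\Lambda_\cD=[\lambda\pm\mu,s\pm\gamma]\,\Lambda'_\cD+[\gamma]^2\,[s+\lambda\pm\mu]\,\Lambda'_\cA.
\]
The first relation gives the formula for $\Lambda_\cA$. Together they give
\[
\begin{aligned}
[s]\,U={}&[2\lambda+\gamma,\lambda\pm\mu,s\pm\gamma]\,\Lambda'_\cD\\
&-[\gamma]\Big([s,s+2\lambda,\lambda+\gamma\pm\mu]-[\gamma,2\lambda+\gamma,s+\lambda\pm\mu]\Big)\Lambda'_\cA.
\end{aligned}
\]
By \eqref{add} at $(x,y,u,v)=(s+\lambda,\lambda+\gamma,\lambda,\mu)$, the difference in parentheses equals $[s-\gamma,s+\gamma+2\lambda,\lambda\pm\mu]$. Hence $[s]\,U=[t,\lambda\pm\mu]\,U'$. By induction $U'=[s]\,g(\lambda)\,\alpha'(\lambda^*)$, and \eqref{vac} follows from \eqref{star}.
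\end{proof}

\end{document}
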